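# The Major Index of Skew Standard Tableaux is Asymptotically Locally Normal

Claude

*Autonomous unpublished manuscript*

**Abstract:** We use a *recurrence for moments* to find the limit laws of the major index on standard tableaux of *arbitrary skew shapes*. The limit is normal exactly when the number of cells outside the longest row or column tends to infinity. We also prove a *local* limit theorem with a uniform error term, which for straight shapes was conjectured by Billey, Konvalinka and Swanson.

## Mixed Populations

Suppose that in every village of some country the heights of the inhabitants follow a bell curve. The national histogram need not be a bell curve. Villages with different means can produce several humps, and villages with different spreads can produce heavy tails. But if the means are close together, and the spreads are nearly equal, then the whole country is normal too. We will carry out this census for a combinatorial country.

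## Tableau Statistics

Our population is the set of *standard tableaux* of a skew shape $\lambda/\mu$ with $n$ cells. These are the fillings by $1,\dots,n$ that increase along rows and down columns, and there are $f=f^{\lambda/\mu}$ of them. An entry $i$ is a *descent* if $i+1$ lies in a lower row. The **major index**, $maj$, is the sum of the descents.

For example, the shape $(3,2)/(1)$ has five standard tableaux. Their top rows are $12,13,14,23,24$, and their major indices are $2,4,1,3,2$.

Let $L$ be the largest number of cells in a row or a column. Following [BKS], we call
$$k:=n-L$$
the **aft** of the shape. If $k=0$ there is only one tableau. Pick a tableau uniformly at random, let $m$ and $\sigma^2$ be the mean and variance of $maj$, and write
$$G(x;m,v):=\frac{1}{\sqrt{2\pi v}}\,e^{-(x-m)^2/(2v)} .$$
Unless we say otherwise, the constants in $O(\cdot)$ and $\asymp$ are absolute, and $\gamma$ stands for various positive absolute constants.

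**Theorem 1.** *For every skew shape with $k\ge1$ we have $\sigma^2\asymp n^2k$, and for every integer $j$,*
$$\Pr(maj=j)=G(j;m,\sigma^2)+O\!\left(\frac1{\sigma k}\right).\tag{Local}$$

**Theorem 2.** *Take any sequence of skew shapes with $n\to\infty$ and $k\geq1$. Then $(maj-m)/\sigma$ converges in distribution if and only if $k\to\infty$ or $k$ is eventually constant. In the first case the limit is standard normal. In the second it is the standardized sum of $k$ independent uniform random variables on $[0,1]$.*

**Corollary.** *Both theorems hold for the number of inversions of a uniformly random $n$-permutation with any prescribed descent set. Here $L$ is the number of letters in the longest increasing or decreasing run.*

## Some History

When the shape consists of $n$ cells in distinct rows and columns, the tableaux are permutations, and asymptotic normality is in Feller's book [Fe]. Canfield, Janson and Zeilberger [CJZ] proved it for words, which correspond to disjoint rows. Chen, Wang and Wang [CWW] proved it for two equal rows.

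The closest earlier work is by Billey, Konvalinka and Swanson [BKS]. They introduced the aft and proved the classification of Theorem 2 for straight shapes ($\mu=\emptyset$) and for block-diagonal unions of straight shapes. They also conjectured (Local), with this error term, for straight shapes. Méliot and Nikeghbali [MN] later studied large deviations for straight shapes.

All these cases have a *product formula* for the generating function. A general skew shape has none: the $q$-hook formula of Morales, Pak and Panova [MPP] is a sum over excited diagrams. As far as we know, both the general skew case and the local conjecture have remained open.

Baxter and Zeilberger [BZ] faced the same lack of a closed form for the joint distribution of inversions and major index. They refined the count by the last entry and chopped that entry off to get a recurrence. They then converted it into recurrences for the moments and followed the leading terms.

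Parts of our argument resemble this plan. Refining by the position of the *first* entry gives a matrix recurrence, in which the leading terms of the crucial variance cancel and the remainder has a visible sign. Refining by the first *and* last entries controls a second variance. The local estimate then needs some Fourier analysis.

## A quick course in skew characters

The standard facts quoted here are in [St, Chapter 7] and [Ma, Chapter I]. We assume $n\ge4$, since the finitely many smaller cases only affect the constants. We write $(n)_r=n(n-1)\cdots(n-r+1)$.

The generating function of $maj$ is $(1-q)\cdots(1-q^n)\,s_{\lambda/\mu}(1,q,q^2,\dots)$ [St, 7.19.11], and $s_{\lambda/\mu}=\sum_\nu c^\lambda_{\mu\nu}s_\nu$. So let $\nu$ be a *random partition* of $n$, with
$$\Pr(\nu)=c^\lambda_{\mu\nu}f^\nu/f ,$$
and let $P_\nu(j)$ be the probability that $maj=j$ for the straight shape $\nu$. Then
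$$\Pr(maj=j)=E[P_\nu(j)] .\tag{Mix}$$
The straight shapes $\nu$ are our villages. Let $m_\nu$, $v_\nu$ and $k_\nu$ be the mean, the variance and the aft for $\nu$.

For a cell $u=(i,j)$, let $h_u$ be its hook length and $ct(u)=j-i$ its content. Put $S(z):=\sin(z/2)/(z/2)$. By Stanley's $q$-hook formula [St, 7.21.5], the centralized characteristic function for $\nu$ is
$$\varphi_\nu(z):=\sum_j P_\nu(j)e^{iz(j-m_\nu)}=\frac{\prod_{j=1}^nS(jz)}{\prod_{u\in\nu}S(h_uz)} .\tag{Hook}$$
Define
$$c(\nu):=\sum_{u\in\nu} ct(u),\qquad d(\nu):=\sum_{j=1}^n j^2-\sum_{u\in\nu}h_u^2=\sum_{j=1}^{n-1}j^2-\sum_{u\in\nu}ct(u)^2 .$$
The last equality is the identity $\sum h_u^2=n^2+\sum ct(u)^2$. The $q$-hook formula gives
$$m_\nu=\frac12\left(\binom n2-c(\nu)\right),\qquad v_\nu=\frac{d(\nu)}{12}.\tag{MV}$$
We also have
$$\tfrac13\,n(n-1)k_\nu\le d(\nu)\le n^2k_\nu .\tag{Size}$$

[Put $l=n-k_\nu$. The longest row or column alone contributes $\sum_{j<l}j^2$ to $\sum ct(u)^2$, which gives the upper bound. The off-diagonal cells number at most $n-1$, and they split into runs with $|ct|=1,2,\dots,a$, where $a\le l-1$. So $\sum ct(u)^2\le(n-1)l(2l-1)/6$, and $d(\nu)\ge(n-1)(n-l)(2n+2l-1)/6$.]

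Let $\chi:=\chi^{\lambda/\mu}/f$ be the normalized skew character. Write $\chi_2,\chi_3,\chi_{22}$ for its values on a transposition, a 3-cycle, and two disjoint transpositions. If a central element of the group algebra acts on the irreducible module $\nu$ by the scalar $z(\nu)$, then $\chi$ of that element is $E[z(\nu)]$.

A symmetric polynomial in the Jucys–Murphy elements acts by its value at the contents [OV]. The sum of these elements is the sum of all transpositions. The sum of their squares is $\binom n2$ plus the sum of all 3-cycles. Hence
$$Z_2:=\sum_{\text{transpositions }\tau}\tau\quad\text{acts by }c(\nu),\qquad Z_3:=\sum_{\text{3-cycles }\tau}(1-\tau)\quad\text{acts by }d(\nu).$$
In $Z_2^2$ the identity occurs $\binom n2$ times, each 3-cycle occurs three times, and each product of two disjoint transpositions occurs twice. Therefore $2E[c]=(n)_2\chi_2$ and
$$4\,{\rm Var}(c)=2(n)_2+4(n)_3\chi_3+(n)_4\chi_{22}-\big((n)_2\chi_2\big)^2 .\tag{VarC}$$

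Deducing concentration from near-multiplicativity of characters is an idea of Biane [Bi]. Here we need a very precise version of it. The terms of (VarC) can have order $n^4$, and we want their sum to have order $n^2$.

## A Determinantal Interlude: Chopping Off the First Entry

**Lemma 1.** *For every skew shape, ${\rm Var}(c)\le n^2/2$.*

Let $\lambda$ have $\ell$ rows, and put $a_i=\lambda_i-i$ and $b_j=\mu_j-j$. Specialize the complete symmetric functions by
$$\sum_r \mathsf h_rz^r=\exp(tz+t_2z^2+t_3z^3).$$
The Jacobi–Trudi identity says that $s_{\lambda/\mu}=\det M$, where $M=(\mathsf h_{a_i-b_j})_{i,j\le\ell}$. Primes denote derivatives in $t$. Note that $\partial M/\partial t_2=M''$ and $\partial M/\partial t_3=M'''$.

Define $W_r:=M^{-1}M^{(r)}$. By the Frobenius formula, $s_{\lambda/\mu}$ is the sum, over all $n_1+2n_2+3n_3=n$, of
$$f\,\chi(1^{n_1}2^{n_2}3^{n_3})\,\frac{t^{n_1}t_2^{n_2}t_3^{n_3}}{n_1!\,n_2!\,n_3!}.$$
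Differentiating $\log\det M$ at $(t,t_2,t_3)=(1,0,0)$ gives
$$(n)_2\chi_2={\rm tr}\,W_2,\qquad (n)_3\chi_3={\rm tr}\,W_3,\qquad (n)_4\chi_{22}-\big((n)_2\chi_2\big)^2={\rm tr}\,W_4-{\rm tr}\,W_2^2 .\tag{Tr}$$

From now on $t_2=t_3=0$. So $M_{ij}=t^{a_i-b_j}/(a_i-b_j)!$, read as $0$ if $a_i<b_j$, and $\det M=ft^n/n!$. Put $A:=W_1$.

Differentiating column $j$ replaces $b_j$ by $b_j+1$, which chops the first cell off row $j$. By Cramer's rule,
$$A_{ij}=\frac{\det(M\text{ with }b_i\text{ replaced by }b_j+1)}{\det M}.\tag{Cramer}$$
In particular, $A_{ii}(1)=n\Pr(\text{the entry 1 lies in row }i)$. The off-diagonal entries are the extra quantities needed to close the recurrence, which by the product rule is
$$W_{r+1}=W_r'+AW_r .\tag{RecW}$$
Thus $W_2=A^2+A'$ and $W_3=A^3+2AA'+A'A+A''$.

By (Cramer), $A_{ij}(t)=A_{ij}(1)\,t^{\,b_i-b_j-1}$. Hence ${\rm tr}\,A(t)^r=x_rt^{-r}$ for constants $x_r$, and $x_1=n$. Put $B:=A'(1)$. Differentiating these traces at $t=1$ gives
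$${\rm tr}\,A'=-n,\qquad {\rm tr}\,A''=2n,\qquad {\rm tr}\,AA'=-x_2,$$
$${\rm tr}\,A^2A'=-x_3,\qquad {\rm tr}\,AA''=3x_2-{\rm tr}\,B^2 .$$
It follows that, at $t=1$,
$${\rm tr}\,W_2=x_2-n,\qquad {\rm tr}\,W_3=x_3-3x_2+2n .\tag{Tr$'$}$$
Since ${\rm tr}\,W_3$ is a constant times $t^{-3}$, (RecW) also gives
$${\rm tr}\,W_4=-3\,{\rm tr}\,W_3+x_4+3\,{\rm tr}\,A^2A'+{\rm tr}\,AA'',$$
while
$${\rm tr}\,W_2^2=x_4+2\,{\rm tr}\,A^2A'+{\rm tr}\,B^2 .$$
Substitute all this into (VarC). The terms $x_4$, $x_3$ and $x_2$ cancel, and we are left with
$${\rm Var}(c)=\tfrac12\left(n^2-{\rm tr}\,B^2\right).\tag{Exact}$$

[This calculation is modeled on the classical proof that Wronskians, and in particular straight Schur functions, satisfy the KP equation [MJD]. For a straight shape both sides of (Exact) vanish.]

It remains to see that ${\rm tr}\,B^2\ge0$. Since $B_{ij}=(b_i-b_j-1)A_{ij}$ at $t=1$,
$${\rm tr}\,B^2=\sum_iA_{ii}^2+2\sum_{i<j}\big(1-(b_i-b_j)^2\big)A_{ij}A_{ji} .$$
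If the parameters in the numerator of (Cramer) are not distinct, the determinant is zero. Otherwise, once they are sorted into decreasing order, it is a specialized skew Schur function, and so it is nonnegative.

Let $i<j$. For $A_{ij}$, sorting moves the parameter $b_j+1$ from place $i$ to place $j-1$. For $A_{ji}$, it moves $b_i+1$ from place $j$ to place $i$. These two moves have opposite signs, so $A_{ij}A_{ji}\le0$. Also $1-(b_i-b_j)^2\le0$. Every term of ${\rm tr}\,B^2$ is therefore nonnegative, and Lemma 1 follows. ∎

## Chopping Off Both Ends

**Lemma 2.** *For every skew shape, ${\rm Var}(d)\le6n^2E[d]$.*

We use a theorem of Lam, Postnikov and Pylyavskyy [LPP, Theorem 5]. For any two skew shapes $\lambda/\mu$ and $\beta/\alpha$, the difference
$$s_{(\lambda\vee\beta)/(\mu\vee\alpha)}\,s_{(\lambda\wedge\beta)/(\mu\wedge\alpha)}-s_{\lambda/\mu}\,s_{\beta/\alpha}$$
is Schur positive. Here $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

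Suppose $n\ge6$, and take $\mu\subseteq\alpha\subseteq\beta\subseteq\lambda$ with $|\alpha/\mu|=|\lambda/\beta|=3$. The specialization $s_\nu\mapsto f^\nu/|\nu|!$ gives
$$\frac{f^{\beta/\alpha}}f\le\frac{(n)_3^2}{(n)_6}\cdot\frac{f^{\lambda/\alpha}}f\cdot\frac{f^{\beta/\mu}}f .\tag{Ends}$$
In words, the first three entries and the last three entries are almost independent.

For a skew shape $D$ with three cells, put $e(D):=f^D-\chi^D(\text{3-cycle})\ge0$. Let $\epsilon:=1-\chi_3$, so that $E[d]=(n)_3\epsilon/3$. The branching rule gives
$$f\epsilon=\sum_\alpha e(\alpha/\mu)f^{\lambda/\alpha}=\sum_\beta e(\lambda/\beta)f^{\beta/\mu}.$$
For *disjoint* 3-cycles $\tau,\tau'$, the branching rule and (Ends) give
$$\chi\big((1-\tau)(1-\tau')\big)=\frac1f\sum_{\alpha\subseteq\beta}e(\alpha/\mu)\,f^{\beta/\alpha}\,e(\lambda/\beta)\le\frac{(n)_3^2}{(n)_6}\,\epsilon^2 .$$
There are $(n)_6/9$ ordered disjoint pairs. Together they contribute at most $E[d]^2$ to $E[d^2]=\chi(Z_3^2)$. (If $n<6$ there are no such pairs.)

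Each 3-cycle meets at most $3n^2$ 3-cycles. By Cauchy–Schwarz, each overlapping pair contributes at most $\chi\big((1-\tau)(1-\tau^{-1})\big)=2\epsilon$. So the overlapping pairs contribute at most $\frac{(n)_3}{3}\cdot3n^2\cdot2\epsilon=6n^2E[d]$. ∎

## Back to the longest row

We must compare the aft of $\nu$ with the aft of $\lambda/\mu$.

**Lemma 3.** *Let $k\ge1$. Then $k_\nu\le k$ always, and*
$$\Pr(k_\nu<k/4)\le\frac8{k^2},\qquad \Pr(k_\nu=0)\le\frac{\Pr(k_\nu=1)}{n-1}.$$

The number $s_{\lambda/\mu}(1^N)$ is nonzero exactly when $N$ is at least the length of the longest column. So the least possible value of $\nu'_1$ is that length. By transposition, the least possible value of $\nu_1$ is the length $R$ of the longest row. This gives $k_\nu\le k$.

Next, take a semistandard tableau of shape $\lambda/\mu$ with entries at most $N$, and add $j-\mu_i-1$ to the entry in cell $(i,j)$. The rows become strictly increasing and the columns stay increasing. Hence
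$$s_{\lambda/\mu}(1^N)\le s_{\lambda'/\mu'}(1^{N+R-1}).$$
By the hook-content formula, this says
$$E\Big[\prod_{u\in\nu}\big(N+ct(u)\big)\Big]\le E\Big[\prod_{u\in\nu}\big(N+R-1-ct(u)\big)\Big].$$
Comparing the coefficients of $N^{n-1}$ gives $2E[c]\le n(R-1)$. Together with the transposed inequality, this gives
$$|E[c]|\le\frac{n(L-1)}2=\binom n2-\frac{nk}2 .$$

On the other hand, read the cells of $\nu$ below its first row, row by row. The $i$-th one has content at least $-i$. Summing, $c(\nu)\ge\binom n2-n(n-\nu_1)$. Together with the transposed inequality, this gives $|c(\nu)|\ge\binom n2-nk_\nu$.

So $k_\nu<k/4$ forces $|c-E[c]|>nk/4$. By Lemma 1 and Chebyshev's inequality, this has probability at most $8/k^2$.

Finally, $\nu=(n)$ can occur only if $\lambda/\mu$ is a horizontal strip, and this strip has at least two rows because $k\geq1$. By Young's rule, $s_{(n)}$ then occurs once and $s_{(n-1,1)}$ at least once, and $f^{(n-1,1)}=n-1$. The case $\nu=(1^n)$ is the transpose. ∎

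## The villages agree, but is each one normal?

In this section and the next, $\nu$ is a fixed straight shape and $k$ denotes its aft. Transposition only reflects the distribution of $maj$, so we may assume $L=\nu_1=n-k$. We may also assume that $n$ is large.

**Lemma 4.** *If $k\ge1$, then for all $j$,*
$$P_\nu(j)=G(j;m_\nu,v_\nu)+O\!\left(\frac1{nk^{3/2}}\right).$$
*In particular, $P_\nu(j)=O(1/n)$.*

The hook lengths in the first row are distinct, and they include $1,\dots,\nu_1-\nu_2$. Cancel them in (Hook). Writing $\bar\nu$ for $\nu$ without its first row, we get
$$\varphi_\nu(z)=\frac{\prod_{a\in J}S(az)}{\prod_{u\in\bar\nu}S(h_uz)},\qquad f^\nu=\frac{\prod_{a\in J}a}{\prod_{u\in\bar\nu}h_u},\tag{Row}$$
where $J$ is a set of $k$ positive integers in $(n-2k,n]$.

First suppose $k<12$. Then $f^\nu\asymp n^k$ by (Row). A tableau is determined by the entries $e_1<\dots<e_k$ below its first row, together with one of $O(1)$ arrangements of them. Its major index is a nonempty subsum of $(e_1-1)+\dots+(e_k-1)$. Once the subsum is specified, the equation $maj=j$ determines one $e_i$ from the others. So $O(n^{k-1})$ tableaux have $maj=j$, and $P_\nu(j)=O(1/n)$. By (Size), the Gaussian term is also $O(1/n)$.

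Now suppose $k\ge12$. By Fourier inversion, the error in Lemma 4 is at most
$$\int_0^{1/n}\big|\varphi_\nu(\theta)-e^{-v_\nu\theta^2/2}\big|\,d\theta+\int_{1/n}^\infty e^{-v_\nu\theta^2/2}\,d\theta+\int_{1/n}^\pi|\varphi_\nu(\theta)|\,d\theta .\tag{Three}$$

The first integral is handled by cumulants, as in [BKS]. In any standard tableau, the cell containing $n+1-j$ has hook length at most $j$. Pairing that cell with $j$ shows that
$$d_r:=\sum_{j=1}^n j^{2r}-\sum_{u\in\nu} h_u^{2r}\quad\text{satisfies}\quad 0\le d_r\le rn^{2r-2}d(\nu).$$
For $0\le\theta\le1/n$, the product formula for the sine gives
$$\log\varphi_\nu(\theta)=-\sum_{r\ge1}\frac{\zeta(2r)}r\Big(\frac\theta{2\pi}\Big)^{2r}d_r=-\frac{v_\nu\theta^2}2-\Delta,\qquad0\le\Delta=O(n^2v_\nu\theta^4).$$
So the first integral is $O(n^2v_\nu^{-3/2})$, which is $O(1/(nk^{3/2}))$ by (Size). The second integral is $O(e^{-\gamma k}/n)$, again by (Size). So is the third, by Lemma 6 below, and this will complete the proof of Lemma 4.

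## Hooks cannot all resonate

The danger in the third integral is that the denominator of (Hook) can be tiny. Fix $0<\theta\le\pi$. Call a positive integer $h$ *resonant* if $h\theta>\pi$ and $h\theta$ is at distance less than $\pi/6$ from $2\pi\mathbb Z$.

**Lemma 5.** *In any partition $\kappa$ with $K$ cells, at least $K/6$ cells have a non-resonant hook length.*

Call the integers $\kappa_i-i$ ($i\ge1$) *beads*, and all other integers *holes*. The cells correspond to the pairs $x<y$ with $x$ a hole and $y$ a bead, and the hook length is $y-x$. Let $g$ be the number of non-resonant pairs.

Put $w=\lceil\pi/(2\theta)\rceil$, so that $\pi/2\le w\theta\le\pi$. If $h$ is resonant, then $h>w$ and $h-w$ is not resonant.

Consider a resonant pair $(x,y)$. If $x+w$ is a hole, then $(x+w,y)$ is a non-resonant pair. If $y-w$ is a bead, then $(x,y-w)$ is a non-resonant pair. These two cases account for at most $2g$ resonant pairs. In the remaining case, $x<y-w$ and both lie in
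$$U:=\{x:\ x\text{ is a hole and }x+w\text{ is a bead}\}.$$

Join $x<x'$ in $U$ by an edge if $x'-x+w$ is resonant. This graph has no triangle $x<x'<x''$, because
$$(x'-x+w)+(x''-x'+w)-(x''-x+w)=w$$
would put $w\theta$ at distance less than $\pi/2$ from $2\pi\mathbb Z$. By Mantel's theorem, the graph has at most $|U|^2/4$ edges.

Every $x\le x'$ in $U$ gives a different cell $(x,x'+w)$, so $|U|^2/2\le K$. Altogether $K-g\le2g+K/2$, which is the claim. ∎

**Lemma 6.** *If $k\ge12$, then $\int_{1/n}^\pi|\varphi_\nu(\theta)|\,d\theta=O(e^{-\gamma k}/n)$.*

We avoid the zeros of the denominator by stepping off the real axis. Since $\varphi_\nu$ is entire, $\log|\varphi_\nu(\theta)|$ is at most the average of $\log|\varphi_\nu(z)|$ over any circle $z=\theta+\rho e^{i\psi}$. Write $y={\rm Im}\,z=\rho\sin\psi$. The identity $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$ gives
$$|S(hz)|\ge|y|/|z|\qquad\text{for every }h>0 .\tag{Off}$$
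The average of $-\log|\sin\psi|$ is $\log2$.

Fix $0<\delta\le1/400$ so small that $(8\sqrt\delta)^{1/6}\le1/(8e^2)$.

**Case I: $L<\delta n$ or $L>(1-\delta)n$.** In the first subcase, use (Hook) with $\kappa=\nu$ and $J=\{1,\dots,n\}$. In the second, use (Row) with $\kappa=\bar\nu$. Either way,
$$\varphi_\nu(z)=\frac{\prod_{a\in J}S(az)}{\prod_{u\in\kappa}S(h_uz)},\qquad |J|=|\kappa|=:K\ge k,$$
and the following hold:

- The largest hook length $H$ of $\kappa$ is at most $\min(K,2\delta n)$.
- At least half of the elements of $J$ are at least $n/2$.
- $\prod_{a\in J}(n/a)\le e^K$.

Suppose first that $1/n\le\theta\le\delta^{-1/2}/n$. Each factor of the denominator is at least $e^{-\delta}$. Each factor of the numerator has absolute value at most $1$, and at most $S(1/2)<e^{-1/100}$ if $a\ge n/2$. So $|\varphi_\nu(\theta)|\le e^{-K/400}$, and this range contributes $O(e^{-K/400}/n)$.

Now suppose that $\delta^{-1/2}/n\le\theta\le\pi$. Take $\rho=1/n$, so that $|z|\ge\theta/2$ and $|S(az)|\le4/(a|z|)$ for $a\in J$. Put
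$$\omega:=\frac4{n\theta}+\frac{2H}n\le8\sqrt\delta<1 .$$
A non-resonant hook length $h$ of $\kappa$ satisfies
$$\frac1{|S(hz)|}\le\omega\,n|z|\le\omega\,\frac{|z|}{|y|}.$$

[If $h\theta\le\pi$, then $|hz/2|\le\pi/2+\delta$. The product formula for the sine then gives $|S(hz)|\ge S(\pi+2\delta)\ge1/2$, and $2\le4|z|/\theta$. Otherwise ${\rm Re}(hz/2)$ is at distance at least $\pi/12-\delta$ from $\pi\mathbb Z$. Then $|\sin(hz/2)|\ge1/4$, so $1/|S(hz)|\le2H|z|$.]

Use this bound for the non-resonant hooks, which number at least $K/6$ by Lemma 5, and use (Off) for the others. We get
$$|\varphi_\nu(z)|\le\left(\frac{4e}{|\sin\psi|}\right)^K\omega^{K/6}.$$
Averaging the logarithm over the circle, and using $K\ge12$ and the choice of $\delta$,
$$|\varphi_\nu(\theta)|\le(8e)^K\omega^{K/6}=O(e^{-K}\omega^2).$$
Since $\int_{1/n}^\pi\omega^2\,d\theta=O(1/n+K^2/n^2)=O(K/n)$, Case I is done.

**Case II: $\delta n\le L\le(1-\delta)n$.** The hook length of the cell $(1,j)$ is $L-j+\nu'_j$. It exceeds $L$ only if $\nu_j'>j$, which forces $j\le\sqrt n$. So the set of first-row hook lengths is obtained from $\{1,\dots,L\}$ by replacing at most $\sqrt n$ elements. Consequently
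$$\varphi_\nu(z)=\Phi(z)\,\varphi_{\bar\nu}(z)\,Q(z),\qquad\Phi(z):=\frac{\prod_{j\le n}S(jz)}{\prod_{j\le L}S(jz)\,\prod_{j\le k}S(jz)},$$
where $Q$ is a product of at most $\sqrt n$ ratios $S(az)/S(hz)$ with $a,h\le n$.

Let $1/n\le\theta\le\pi$, and take $\rho=1/n^2$. On this circle $|\varphi_{\bar\nu}(z)|\le e$. By (Off), the average of $\log|Q|$ is at most $O(\sqrt n\log n)$.

The function $\Phi$ is a normalized Gaussian binomial coefficient. It is the centralized characteristic function of the sum of a uniformly random $L$-subset of $\{1,\dots,n\}$. Put $w=\lceil1/(4\theta)\rceil\le n/2$, so that $1/4\le w\theta\le\pi$. Choose at least $n/4$ disjoint pairs $\{x,x+w\}$ in $\{1,\dots,n\}$.

Condition on the unpaired elements of the subset, and on how many of its elements lie in each pair. The pairs containing exactly one element are then resolved by independent fair coins. If $V$ is the number of such pairs, then for large $n$
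$$|\Phi(z)|\le e\cdot E\big[\,|\cos(wz/2)|^V\big]\le e\cdot E[0.995^V].$$

A uniform $L$-subset is obtained by choosing each element independently with probability $p=L/n$, and conditioning on an event of probability at least $1/(n+1)$. Hence
$$E[0.995^V]\le(n+1)\big(1-0.01\,p(1-p)\big)^{n/4}.$$
Since $\delta\le p\le1-\delta$, we conclude that $\log|\varphi_\nu(\theta)|\le-\gamma n+O(\sqrt n\log n)$. This proves Lemma 6, and with it Lemma 4. ∎

## The Finale

We return to the skew shape, with aft $k\ge1$, and prove Theorem 1. Put $\rho:=n\sqrt k$ and $\bar v:=E[v_\nu]$. By (Mix), $m=E[m_\nu]$ and $\sigma^2=\bar v+{\rm Var}(m_\nu)$.

Lemma 3 gives $k/8\le E[k_\nu]\le k$. [For the lower bound, use its first inequality when $k\ge4$ and its second when $k\le3$.] So (Size) and Lemma 1 give
$$\bar v\asymp\rho^2,\qquad\sigma^2=\bar v+O(n^2)\asymp\rho^2 .$$
Define
$$\xi:=\frac{m_\nu-m}\rho,\qquad\eta:=\frac{v_\nu-\bar v}{\rho^2}.$$
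Both have mean zero. By Lemmas 1 and 2,
$$E[\xi^2]=O(1/k),\qquad E[\eta^2]=O(1/k).$$

Call $\nu$ *bad* if $k_\nu<k/4$, and *good* otherwise. By Lemma 3, $\nu$ is bad with probability $O(1/k^2)$, and $k_\nu=0$ with probability $O(1/(nk^2))$. If $k_\nu\ge1$, then $P_\nu(j)=O(1/n)$ by Lemma 4. So the bad shapes contribute $O(1/(nk^2))$ to (Mix).

For good $\nu$ we have $k_\nu\asymp k$ and $v_\nu\asymp\rho^2$. Uniformly in $x$ and $m$,
$$\partial_m^r\partial_v^sG(x;m,v)=O\big(v^{-(1+r+2s)/2}\big)\qquad(r+s\le2).$$
So Lemma 4 and Taylor's theorem give
$$P_\nu(j)=G(j;m,\bar v)+\frac{C_1\xi+C_2\eta}\rho+O\!\left(\frac{\xi^2+\eta^2+1/k}\rho\right),$$
where $C_1$ and $C_2$ are bounded and do not depend on $\nu$.

Sum this over the good $\nu$, with their probabilities. Since $\xi$ has mean zero, Cauchy–Schwarz gives
$$\big|E[\xi\,1_{\rm good}]\big|=\big|E[\xi\,1_{\rm bad}]\big|=O(k^{-3/2}),$$
and the same holds for $\eta$. Therefore
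$$\Pr(maj=j)=G(j;m,\bar v)+O\!\left(\frac1{\rho k}\right).$$
Replacing $\bar v$ by $\sigma^2$ costs $O(n^2/\rho^3)=O(1/(\rho k))$. This proves Theorem 1. ∎

For Theorem 2, suppose first that $k\to\infty$. Summing (Local) over $m+a\sigma<j\le m+b\sigma$ gives convergence to the normal law.

Now let $k$ be fixed, and allow the constants to depend on $k$. By transposition, we may assume that some row has $n-k$ cells. By the proof of Lemma 3, every possible $\nu$ has $\nu_1\ge n-k$, and some possible $\nu$ has $\nu_1=n-k$. There are $O(1)$ such partitions.

A Littlewood–Richardson filling with content $\nu$ is determined by its $k$ entries outside the long row, so $c^\lambda_{\mu\nu}\le(k+1)^k$. By (Row), $f^\nu\asymp n^{k_\nu}$. Hence $k_\nu=k$ with probability $1-O(1/n)$.

For such $\nu$, (MV) gives $m_\nu/n\to k/2$, and (Row) gives $\varphi_\nu(x/n)\to S(x)^k$. So $maj/n$ converges in distribution to a sum of $k$ independent uniform variables on $[0,1]$. Its mean and variance converge too, because $0\le maj/n\le k$.

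The standardized limits for $k=1,2,\dots$ differ from one another and from the normal law. Passing to subsequences therefore gives the "only if" part of Theorem 2. ∎

For the Corollary, read a standard tableau of *ribbon* shape from its bottom-left cell to its top-right cell. This gives a bijection with the permutations $\pi$ having a prescribed descent set. The rows and columns become the increasing and decreasing runs, and the major index of the tableau becomes $maj(\pi^{-1})$. By a theorem of Foata and Schützenberger [FS], $maj(\pi^{-1})$ and the number of inversions of $\pi$ are equidistributed on every descent class. ∎

## Encore: Exact formulas for the mean and the variance

The recurrence also computes the two parameters in (Local). Recall that $A=M^{-1}M'$ and $B=A'$, both evaluated at $t=1$. Combining (MV), (Tr), (Tr$'$) and (Exact), we get, for every skew shape,
$$m=\frac{n^2-{\rm tr}\,A^2}4,\qquad\sigma^2=\frac{n^3-{\rm tr}\,A^3}{36}-\frac{n^2-{\rm tr}\,A^2}{12}+\frac{n^2-{\rm tr}\,B^2}8 .$$

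For our opening example $(3,2)/(1)$,
$$A=\frac15\begin{pmatrix}12&1\\-24&8\end{pmatrix},\qquad{\rm tr}\,A^2={\rm tr}\,A^3=\frac{32}5,\qquad{\rm tr}\,B^2=\frac{352}{25}.$$
The formulas give $m=12/5$ and $\sigma^2=26/25$, which are the mean and variance of $2,4,1,3,2$.

For $n$ cells in distinct rows and columns, $A$ is triangular with ones on the diagonal, and all three traces equal $n$. We recover the classical values for permutations, $m=n(n-1)/4$ and $\sigma^2=(2n^3+3n^2-5n)/72$.
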